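\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title{Vortex diffusion in two-dimensional easy-plane ferromagnets:\\
When are multiplicative and additive noise equivalent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when additive and multiplicative noise in the Landau-Lifshitz-Gilbert equation have the same effect on a vortex, without a collective coordinate \emph{Ansatz}. On the lattice, with fixed spin length and noise that is white in time, the two processes have the same law if and only if the noises are equally strong, isotropic and uncorrelated between sites. For a vortex in the continuum we compute the variance of the position to leading order in the noise, with all spin waves included and with error bounds. The two variances agree at long times for a much larger class: every isotropic noise with short-range correlations in space and time. They grow as $t/\log t$. For correlation lengths large compared with the core, their first difference is given by the universal number $\pi\log(4/e)$. The equivalence fails when the correlation length reaches the diffusion length. It also fails when additive noise may change the spin length, in which case the variance grows as $t^3/\log^2t$.
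\end{abstract}

\maketitle

\section{Introduction}

Solitons, domain walls and vortices respond to a fluctuating environment much as particles do, and their random motion is often the slowest dynamics of the medium that carries them. That motion is modelled by inserting random terms into a deterministic field equation. The terms may be independent of the field (\emph{additive} noise) or weighted by it (\emph{multiplicative} noise). The choice is often made for convenience, so one would like to know when it matters.

For vortices in two-dimensional (2D) easy-plane ferromagnets, this question was raised by Kamppeter, Mertens, Moro, S\'anchez and Bishop \cite{KMMSB}. Using a generalization of Thiele's collective coordinate theory \cite{Thiele,Kamp}, they found that weak white noise of either kind exerts a force with the same mean and variance on the vortex, and their simulations supported this. Their argument neglects the fluctuations of the vortex shape and leaves the higher moments open. Its vortex diffusion constant diverges with the system size.

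Parts of this picture have been refined in other settings. For a single spin, different ways of inserting isotropic white noise are known to give Fokker-Planck equations of the same form \cite{Brown,Coffey}. For overdamped spin lattices, Gao \emph{et al.} \cite{Gao} noted that projecting such a noise on the sphere and taking its cross product with the spin are interchangeable. The Brownian motion of magnetic textures has been studied with frequency-dependent Thiele equations \cite{Schutte}, projection operators \cite{teVrugt}, and nonlocal damping with correlated random fields \cite{Miranda}. Korshunov \cite{Korshunov} obtained a vortex mobility decaying as $1/\log t$ in Josephson junction arrays. Nogawa and Nemoto \cite{Nogawa} observed a variance $t/\log t$ in simulations of the overdamped $XY$ model and explained it with a reduced model of concentric rings. To our knowledge, the two kinds of noise have not been compared for a vortex when they are correlated or anisotropic, or when the spin length fluctuates.

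In this paper we make that comparison and find where the equivalence ends. Section II introduces the models. In Sec.~III we characterize exact equivalence on the lattice, and then obtain the response of a vortex from the full linearized equation. Section IV uses this response to compare the variances, and Sec.~V contains our conclusions. The long-time estimate of the response is proved in the Appendix.

\section{Model and stochastic perturbations}

With the exchange constant set to one, the Hamiltonian on the square lattice is
\begin{equation}
H=-\sum_{\langle m,n\rangle}\left[\vec S_m\cdot\vec S_n-\delta S^z_mS^z_n\right].
\end{equation}
Let $0<\epsilon\le1$ be the Gilbert damping. Multiplicative noise is a random field,
\begin{equation}\label{M}
\frac{d\vec S_m}{dt}=-\vec S_m\times\left[\frac{\partial H}{\partial\vec S_m}+\vec h_m\right]-\epsilon\vec S_m\times\frac{d\vec S_m}{dt},
\end{equation}
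and additive noise is a random torque,
\begin{equation}\label{A}
\frac{d\vec S_m}{dt}=-\vec S_m\times\frac{\partial H}{\partial\vec S_m}-\epsilon\vec S_m\times\frac{d\vec S_m}{dt}+\vec\eta_m+\lambda_m\vec S_m .
\end{equation}
The noises are Gaussian with zero mean, and both equations are read in the Stratonovich sense. We call Eq.~(\ref{M}) model M. Model A is Eq.~(\ref{A}) with $\lambda_m$ chosen to keep $|\vec S_m|=1$, as in the simulations of Ref.~\cite{KMMSB}. Model U is the unconstrained equation, with $\lambda_m=0$.

Let $P$ be the projection on the plane orthogonal to a spin, and let $J\vec v=\vec S\times\vec v$. In model A the multiplier replaces $\vec\eta$ by $P\vec\eta$. Applying $J$ to Eqs.~(\ref{M}) and (\ref{A}) and using $J^2=-P$ gives
\begin{equation}\label{force}
(\epsilon-J)\frac{d\vec S}{dt}=-P\frac{\partial H}{\partial\vec S}-\vec F,\qquad \vec F_{\rm M}=P\vec h,\qquad \vec F_{\rm A}=J\vec\eta .
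\end{equation}

To describe the vortex we use the continuum limit, appropriate for $\delta\ll1$, in the infinite plane. We measure lengths in units of the core radius $r_v=1/(2\sqrt\delta)$ and times in units of $r_v^2$. Up to a term proportional to $|\vec S|^2$, which exerts no torque, $H=\frac12\int(|\nabla\vec S|^2+S_z^2)\,d^2r$. In polar coordinates $(r,\chi)$ the non-planar vortex is
\begin{equation}\label{profile}
\vec S_0=(\sin\theta\cos\chi,\ \sin\theta\sin\chi,\ \cos\theta),\qquad (r\theta')'=(r^{-1}-r)\sin\theta\cos\theta .
\end{equation}
We use the following known facts \cite{HangLin}. There is a solution with $\vec S_0$ smooth, $\theta(0)=0$ and $0<\theta<\pi/2$ for $r>0$, and $\pi/2-\theta$ and its derivatives decay exponentially. By Eq.~(\ref{profile}), $r\theta'$ increases from zero for $r<1$ and then decreases to zero, so $\theta'>0$. The energy density $E$ and a core length $r_c$ are defined by
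\begin{equation}\label{rc}
E=\tfrac12\left(|\nabla\vec S_0|^2+\cos^2\theta\right),\qquad \log r_c=\int_0^\infty N'(r)\log r\,dr,\qquad N=r^2\theta'^2+\sin^2\theta .
\end{equation}
Here $N(0)=0$ and $N(\infty)=1$. Since $N=r^2|\nabla\vec S_0|^2$, the exchange energy inside a large radius $L$ is $\pi\log(L/r_c)+o(1)$.

In the continuum we allow any stationary noise with
\begin{equation}\label{noise}
\langle h_\alpha(\vec r,t)h_\beta(\vec 0,0)\rangle=\delta_{\alpha\beta}C_\alpha(\vec r,t),\qquad \|C\|=\max_\alpha\int(1+|t|)\,|C_\alpha|\,d^2r\,dt<\infty ,
\end{equation}
and likewise for $\vec\eta$. Delta functions are permitted, and we take $C_x=C_y=C_\parallel$. We write $C_\alpha(\vec r)=\int C_\alpha(\vec r,t)\,dt$ and $D_\alpha=\int C_\alpha(\vec r)\,d^2r$. The noise is called isotropic if $C_\parallel=C_z$. Thermal noise is white and isotropic, with $D=2\epsilon k_{\rm B}T$. The other choices describe external fluctuations.

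\section{Analytical results}

We begin with a finite lattice and noises of any strength that are white in time. Let $C^h_{mn}$ and $C^\eta_{mn}$ be their $3\times3$ covariance matrices between sites $m$ and $n$. Models M and A are then diffusions on a product of spheres. They have the same law for all initial conditions exactly when their generators coincide.

Suppose first that $C^h_{mn}=C^\eta_{mn}=D_m\delta_{mn}\mathbb I$. On each sphere, Eq.~(\ref{force}) couples component $\alpha$ of the noise to the vector field $V_\alpha=(1+\epsilon^2)^{-1/2}OP\vec e_\alpha$. Here $O$ rotates the tangent plane by a constant angle, and only this angle depends on the model. The covariant derivative along a tangent vector $Y$ is $\nabla_YV_\alpha=-(1+\epsilon^2)^{-1/2}S_\alpha OY$, and $\sum_\alpha S_\alpha V_\alpha=0$. Therefore
\begin{equation}
\sum_\alpha\nabla_{V_\alpha}V_\alpha=0,\qquad \sum_\alpha V_\alpha\otimes V_\alpha=\frac{P}{1+\epsilon^2}.
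\end{equation}
In both models the noise thus adds $\sum_mD_m\Delta_m/[2(1+\epsilon^2)]$ to the generator, with $\Delta_m$ the Laplacian on sphere $m$. This is the classical argument of Refs.~\cite{Coffey,Gao}, applied to Eq.~(\ref{force}).

Conversely, suppose that the generators coincide. Since $\epsilon-J$ is invertible, their second-order parts give
\begin{equation}
P_mC^h_{mn}P_n=J_mC^\eta_{mn}J_n^{T}\qquad\text{for every spin configuration.}
\end{equation}
For $m\ne n$ the left side is even in $\vec S_m$ and the right side is odd. Both vanish, so $C^h_{mn}=C^\eta_{mn}=0$. For $m=n$ the identity says that $\vec v\cdot C^h_{mm}\vec v=\vec v\,'\cdot C^\eta_{mm}\vec v\,'$ for all orthonormal pairs $\vec v,\vec v\,'$. Any two unit vectors have a common perpendicular, so both matrices are the same multiple of $\mathbb I$. Hence \emph{models M and A have the same law if and only if $C^h_{mn}=C^\eta_{mn}=D_m\delta_{mn}\mathbb I$.} In particular, for thermal noise all moments of the vortex trajectory agree, at every temperature and for any definition of the vortex position.

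For every other noise that is white in time, the spin dynamics of the two models differ. The vortex may nevertheless be insensitive to the difference. To decide this we pass to the continuum and work, as in Ref.~\cite{KMMSB}, to leading order in the noise. \emph{All variances from here on refer to this order.} Write $\vec S=(1+\rho)\vec S_0+\vec u$ with $\vec u\perp\vec S_0$ and $\vec u=0$, $\rho=0$ at $t=0$. With $P$ and $J$ now evaluated at $\vec S_0$, linearization gives
\begin{equation}\label{lin}
(\epsilon-J)\,\partial_t\vec u=-\cH\vec u-\vec F,\qquad \cH\vec u=P(-\Delta\vec u+u_z\vec e_z)-2E\vec u .
\end{equation}
In models M and A, $\rho=0$ and $\vec F$ is given in Eq.~(\ref{force}). In model U, the tangential part of $-\Delta(\rho\vec S_0)+\rho S_{0z}\vec e_z$ is $-2\partial_j\rho\,\partial_j\vec S_0$ (summation implied), so
\begin{equation}\label{FU}
\vec F_{\rm U}=J\vec\eta-2\,\partial_j\rho\,\partial_j\vec S_0,\qquad \partial_t\rho=\vec S_0\cdot\vec\eta .
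\end{equation}

We locate the vortex by fitting its core. Let $\vec a_i=\omega(r)\partial_i\vec S_0$, where $\omega\ge0$ is smooth, has compact support, and is normalized so that $\int\vec a_i\cdot\partial_j\vec S_0\,d^2r=\delta_{ij}$. The position $\vec X$ solves $\int\vec a_i(\vec r-\vec X)\cdot[\vec S(\vec r)-\vec S_0(\vec r-\vec X)]\,d^2r=0$. To first order this gives $X_i=-\int\vec a_i\cdot\vec u\,d^2r$. The definition places no restriction on $\vec u$.

Put $\partial=\partial_1+i\partial_2$ and $\vec a=\vec a_1+i\vec a_2$. Define the complex response field $\vec w(\vec r,t)$ by the adjoint equation
\begin{equation}\label{adj}
(\epsilon+J)\,\partial_t\vec w=-\cH\vec w,\qquad (\epsilon+J)\,\vec w(0)=\vec a .
\end{equation}
The $\tau$ derivative of $\int\vec w(t-\tau)\cdot(\epsilon-J)\vec u(\tau)\,d^2r$ is $-\int\vec w(t-\tau)\cdot\vec F(\tau)\,d^2r$. Integrating from $0$ to $t$,
\begin{equation}\label{X}
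X_1+iX_2=\int_0^td\tau\int d^2r\ \vec w(\vec r,t-\tau)\cdot\vec F(\vec r,\tau).
\end{equation}
This is exact for Eq.~(\ref{lin}) and contains all the spin waves. A single deterministic field therefore governs the three models.

Its long-time form involves the gyrotropic constant $G=2\pi$, Euler's constant $\gamma$, and
\begin{equation}\label{defs}
\Lambda_t=\frac\pi2\log\frac{4e^{-\gamma}t}{\epsilon r_c^2},\qquad \Gamma_t=\epsilon\Lambda_t-iG,\qquad \Phi_t(r)=e^{-\epsilon r^2/4t}.
\end{equation}
Let $\|\vec u\|^2=\frac12\int|\vec u|^2d^2r$ and $\|\vec u\|_*^2=\frac12\int[\,|\nabla\vec u|^2+|u_z|^2+|\vec u|^2/(1+r^2)]\,d^2r$. We prove in the Appendix that \emph{there are constants $n$ and $c$, depending only on $\omega$, such that for all $0<\epsilon\le1$ and $t\ge(2/\epsilon)^n$,}
\begin{equation}\label{main}
\left\|\Gamma_t\vec w(t)-\Phi_t\,\partial\vec S_0\right\|\le\frac c{\Lambda_t},\qquad
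\left\|\frac{\Gamma_t}t\int_0^t\vec w(\tau)\,d\tau-\partial\vec S_0\right\|_*\le\frac c{\Lambda_t}.
\end{equation}
The response is thus the translation mode, cut off at the diffusion length $(4t/\epsilon)^{1/2}$. Since $c$ does not depend on $\epsilon$, Eq.~(\ref{main}) covers both the gyrotropic regime $\epsilon\Lambda_t\ll G$ and the viscous regime $\epsilon\Lambda_t\gg G$. We also show that, for all $t>0$,
\begin{equation}\label{slow}
\|\vec w(t)\|+t\,\|\partial_t\vec w(t)\|\le K,
\end{equation}
where $K$ is a constant times a fixed power of $1/\epsilon$.

\section{Comparison of the noises}

Let $\sigma^2(t)=\frac12\langle X_1^2+X_2^2\rangle$. For model M, Eqs.~(\ref{noise}) and (\ref{X}) give
\begin{equation}
\frac{d\sigma^2_{\rm M}}{dt}={\rm Re}\sum_\alpha\int_0^td\tau\iint C_\alpha(\vec r-\vec r\,',\tau)\,w_\alpha(\vec r,t-\tau)\,\bar w_\alpha(\vec r\,',t)\,d^2r\,d^2r',
\end{equation}
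where a delta function at $\tau=0$ has weight $1/2$. For model A, replace $\vec w$ by $J\vec w$. By Eq.~(\ref{slow}), $\|\vec w(t-\tau)-\vec w(t)\|\le4K\tau/t$. We may therefore set $\tau=0$ in $\vec w$ and extend the $\tau$ integral to infinity, with an error $O(K^2\|C\|/t)$. What remains is $\cC[\vec w(t)]$, where
\begin{equation}
\cC[\vec v]=\frac12\sum_\alpha\iint C_\alpha(\vec r-\vec r\,')\,v_\alpha(\vec r)\,\bar v_\alpha(\vec r\,')\,d^2r\,d^2r' .
\end{equation}
This quadratic form is bounded by $\|C\|\,\|\vec v\|^2$. An integration by parts, with the expansion of the exponential integral, gives
\begin{equation}\label{norm}
\|\Phi_t\partial\vec S_0\|^2=\pi\int_0^\infty Ne^{-\epsilon r^2/2t}\,\frac{dr}r=\Lambda_t-\frac\pi2\log2+O(\epsilon/t).
\end{equation}
We now insert Eq.~(\ref{main}), increasing $n$ if necessary to absorb $K^2/t$. The result is
\begin{equation}\label{rates}
\frac{d\sigma^2_{\rm M}}{dt}=\frac{\cC[\Phi_t\,\partial\vec S_0]+O(\|C\|\Lambda_t^{-1/2})}{G^2+\epsilon^2\Lambda_t^2},\qquad
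\frac{d\sigma^2_{\rm A}}{dt}=\frac{\cC[\Phi_t\,\vec S_0\times\partial\vec S_0]+O(\|C\|\Lambda_t^{-1/2})}{G^2+\epsilon^2\Lambda_t^2}.
\end{equation}
The error bounds are uniform in $\epsilon$ and in the noise.

For white isotropic noise, Eq.~(\ref{norm}) evaluates both numerators:
\begin{equation}\label{white}
\frac{d\sigma^2_{\rm M}}{dt}=\frac{d\sigma^2_{\rm A}}{dt}=D\,\frac{\Lambda_t-\frac\pi2\log2+O(\Lambda_t^{-1/2})}{G^2+\epsilon^2\Lambda_t^2}.
\end{equation}
The numerator is the diffusion constant $D_v=\pi D\log(L/r_c)$ of Refs.~\cite{KMMSB,Kamp}, with the system radius replaced by $L=(2e^{-\gamma}t/\epsilon)^{1/2}$. There is no adjustable parameter. For thermal noise, $\sigma^2\simeq\epsilon k_{\rm B}T\,t\log t/4\pi$ in the gyrotropic regime (when $\log t\gg\log(1/\epsilon)$), and $\sigma^2\simeq4k_{\rm B}T\,t/(\pi\epsilon\log t)$ as $t\to\infty$. The latter form is the one observed for the $XY$ model in Ref.~\cite{Nogawa}.

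Now take any fixed noise satisfying Eq.~(\ref{noise}). Up to exponentially localized terms,
\begin{equation}\label{far}
\partial_i\vec S_0=\vec e_\chi\,\partial_i\chi,\qquad \vec S_0\times\partial_i\vec S_0=\vec e_z\,\partial_i\chi\qquad(r\gg1),
\end{equation}
with $\vec e_\chi=(-\sin\chi,\cos\chi,0)$. Thus the logarithm in Eq.~(\ref{norm}) is carried by the in-plane components in model M and by the $z$ component in model A. Let $\vec v$ be either of the two fields in Eq.~(\ref{rates}). Its gradient has bounded norm as $t\to\infty$. Hence, for each fixed $\vec R$,
\[
\tfrac12{\rm Re}\int v_\alpha(\vec r)\,\bar v_\alpha(\vec r+\vec R)\,d^2r=\|v_\alpha\|^2-\tfrac12\|v_\alpha(\cdot+\vec R)-v_\alpha\|^2=\|v_\alpha\|^2+O(R^2).
\]
The left side is also bounded by $\|v_\alpha\|^2$ for every $\vec R$. By dominated convergence, $\cC[\vec v]/\Lambda_t$ tends to $D^h_\parallel$ in model M and to $D^\eta_z$ in model A. If these numbers are positive, integration over time gives, as $t\to\infty$,
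\begin{equation}\label{univ}
\sigma^2_{\rm M}\sim\frac{2D^h_\parallel}{\pi\epsilon^2}\,\frac t{\log t},\qquad \sigma^2_{\rm A}\sim\frac{2D^\eta_z}{\pi\epsilon^2}\,\frac t{\log t}.
\end{equation}
Therefore \emph{the two vortex variances agree asymptotically if and only if $D^h_\parallel=D^\eta_z$.} Exact equivalence required isotropy and the absence of all spatial correlations. For the vortex a single number has to match, whatever the correlations in space and time. In particular, any isotropic noise with $D>0$ has the same leading effect whether it is inserted additively or multiplicatively.

We next find the first difference between the models for one and the same isotropic noise. Put $\vec j_i=\vec S_0\times\partial_i\vec S_0$ and $\vec r\,'=\vec r+\vec R$. The two forms in Eq.~(\ref{rates}) differ by $\frac12\int C(\vec R)I_t(R)\,d^2R$, where
\begin{equation}
I_t(R)=\int\Phi_t(r)\Phi_t(r')\left[\partial_i\vec S_0(\vec r)\cdot\partial_i\vec S_0(\vec r\,')-\vec j_i(\vec r)\cdot\vec j_i(\vec r\,')\right]d^2r .
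\end{equation}
Note that $I_t(0)=0$. Let $\psi$ be the angle between $\vec r$ and $\vec r\,'$. By Eq.~(\ref{far}), away from both cores the bracket is $\cos\psi(\cos\psi-1)/(rr')$, up to exponentially small terms. Set $\vec r=R\vec\xi$ and $\vec r\,'=R\vec\xi\,'$, so that $|\vec\xi\,'-\vec\xi|=1$. For $R\ge1$ the rescaled integrand is $O(1/\xi\xi')$ for $\xi\le2$ and $O(\xi^{-4})$ for $\xi\ge2$, uniformly in $R$ and $t$. For $R\le1$ the original integrand is $O((1+r)^{-4})$. So $I_t$ is uniformly bounded. When $R\to\infty$ and $\epsilon R^2/4t\to\nu\ge0$, it converges to
\begin{equation}
\cI(\nu)=\int e^{-\nu(\xi^2+\xi'^2)}\,\frac{\cos\psi\,(\cos\psi-1)}{\xi\xi'}\,d^2\xi .
\end{equation}

To evaluate $\cI(0)$, regard $\vec\xi$ and $\vec\xi\,'$ as complex numbers with ratio $e^{b+i\psi}$. Then $d^2\xi/(\xi\xi')=db\,d\psi/[2(\cosh b-\cos\psi)]$, and the integral over $b$ gives $(\pi-|\psi|)/|\sin\psi|$. With $x=\pi-|\psi|$,
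\begin{equation}
\cI(0)=2\int_0^\pi x\left(\cot\frac x2-\sin x\right)dx=2\pi\log\frac4e>0 .
\end{equation}
Moreover $\xi^2+\xi'^2=1+2\xi\xi'\cos\psi$. The Gaussian factor therefore exceeds $e^{-\nu}$ where the rest of the integrand is positive, and lies below $e^{-\nu}$ where it is negative. It follows that $\cI(\nu)\ge e^{-\nu}\cI(0)>0$.

Consider now noise of correlation length $\ell$, with $C(\vec R,t)=\ell^{-2}C_0(\vec R/\ell)\,\delta(t)$ and $C_0$ bounded and integrable. Let $\ell,t\to\infty$ with $\epsilon\ell^2/4t\to\nu$. Equation~(\ref{rates}) and dominated convergence give
\begin{equation}\label{diff}
(G^2+\epsilon^2\Lambda_t^2)\,\frac d{dt}\left(\sigma^2_{\rm M}-\sigma^2_{\rm A}\right)\ \longrightarrow\ \frac12\int C_0(\vec x)\,\cI(\nu x^2)\,d^2x .
\end{equation}
For $\nu=0$ the limit is $\pi D\log(4/e)$. That is, \emph{when the correlation length lies between the core radius and the diffusion length, multiplicative noise is the more effective one, by an amount independent of $\ell$, of the shape of the correlations and of the core structure.}

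For $\nu>0$ the bound $|\nabla\vec S_0|=O(1/r)$ shows that both numerators in Eq.~(\ref{rates}) are $O\big(\int|C_0(\vec x)|(1+\log^+x^{-1})\,d^2x\big)$, so they remain bounded. If $C_0\ge0$ and $D>0$, the limit in Eq.~(\ref{diff}) is positive. \emph{The relative difference of the two rates then stays bounded away from zero}, so the equivalence ends when $\ell$ reaches the diffusion length.

Finally we turn to model U, with white isotropic noise. The longitudinal part $\vec S_0\cdot\vec\eta$ is independent of $J\vec\eta$, so the two terms of Eq.~(\ref{FU}) contribute separately to the variance. Let $\vec v(t)=\int_0^t\vec w(\tau)\,d\tau$. After an integration by parts in space and an exchange of the time integrals, the second term contributes
\[
2\int_0^td\tau\int d^2r\ (\vec S_0\cdot\vec\eta)(\vec r,\tau)\ \partial_j\!\left[\vec v(t-\tau)\cdot\partial_j\vec S_0\right]
\]
to Eq.~(\ref{X}). Consequently, for all $t$,
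\begin{equation}
\frac d{dt}\left(\sigma^2_{\rm U}-\sigma^2_{\rm A}\right)=2D\int\left|\partial_j\!\left[\vec v(t)\cdot\partial_j\vec S_0\right]\right|^2d^2r .
\end{equation}
The map $\vec v\mapsto\partial_j(\vec v\cdot\partial_j\vec S_0)$ is bounded from the norm $\|\cdot\|_*$ to $L^2$, because $\nabla\vec S_0$ is bounded and $\Delta\vec S_0=O((1+r)^{-2})$. The static equation implies $\partial_i\vec S_0\cdot\Delta\vec S_0=S_{0z}\partial_iS_{0z}$, and hence $\partial_j(\partial_i\vec S_0\cdot\partial_j\vec S_0)=\partial_iE$. The second estimate in Eq.~(\ref{main}) now yields
\begin{equation}\label{U}
\frac d{dt}\left(\sigma^2_{\rm U}-\sigma^2_{\rm A}\right)=\frac{2Dt^2}{G^2+\epsilon^2\Lambda_t^2}\left[\int|\nabla E|^2d^2r+O(\Lambda_t^{-1})\right].
\end{equation}
Thus \emph{without the length constraint, additive and multiplicative noise differ already at first order in $D$, and $\sigma^2_{\rm U}$ grows as $t^3/\log^2t$.} The reason is that Gilbert damping does not relax the spin lengths. They perform random walks and create the random potential $2\int\rho(\vec r,t)E(\vec r-\vec X)\,d^2r$. The force on the vortex is then a Brownian motion instead of a white noise. A travelling wave \emph{Ansatz} fixes the lengths and cannot detect this.

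\section{Conclusions}

The equivalence proposed in Ref.~\cite{KMMSB} holds at two levels. For the whole spin system and noise that is white in time, it is exact, at any noise strength, precisely when the noise is isotropic and uncorrelated between sites. For the variance of the vortex position it extends to all short-range correlations in space and time, under the single condition $D^h_\parallel=D^\eta_z$. Equation~(\ref{white}) gives the common variance for thermal noise, with a proved error bound and no dependence on a system size. Equations~(\ref{diff}) and (\ref{U}) give the universal first correction and two ways in which the equivalence fails. The latter equation also shows that the length constraint used in the simulations of Ref.~\cite{KMMSB} is essential to their result.

The lattice statement is nonperturbative. The vortex statements concern the leading order in the noise, which is taken before the long-time limit, in the continuum and in the infinite plane. We have not estimated higher orders in the noise, lattice pinning or boundary effects, and we have not optimized the exponent $n$ in Eq.~(\ref{main}). A thermal bath with spatial correlations would also require nonlocal damping \cite{Miranda}, which we have not treated.

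\appendix*
\section{Long-time response of the vortex}

In this appendix we prove Eqs.~(\ref{main}) and (\ref{slow}). The symbol $\lesssim$ denotes an inequality up to a constant times a fixed power of $1/\epsilon$. Constants in $O(\cdot)$ do not depend on $\epsilon$.

Equation~(\ref{adj}) preserves the form $\vec u=e^{i\chi}[f(r)\vec e_\theta+ig(r)\vec e_\chi]$, where $\vec e_\theta=\partial\vec S_0/\partial\theta$. We identify such a field with $U=(f,g)$ and use the \emph{bilinear} pairing $(U,\tilde U)=\pi\int(f\tilde f+g\tilde g)\,r\,dr$, so that $\|U\|^2=(\bar U,U)$. Then $J=-i\sT$, where $\sT(f,g)=(g,f)$. The translation mode $\partial\vec S_0$ is $U_0=(f_0,g_0)=(\theta',\sin\theta/r)$. The field $\vec a$ is $a=\omega U_0$, with $(a,U_0)=1$. The operator $\cH$ takes the standard form \cite{Ivanov}
\begin{gather}
\cH U=\left(-f''-f'/r+V_1f-\Omega g,\ -g''-g'/r+V_2g-\Omega f\right),\qquad \Omega=2\cos\theta/r^2,\nonumber\\
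V_1=r^{-2}+(r^{-2}-1)\cos2\theta,\qquad V_2=r^{-2}+(r^{-2}-1)\cos^2\theta-\theta'^2 ,
\end{gather}
and $\cH U_0=0$. As for the Ginzburg-Landau vortex \cite{dPFK}, factoring out the positive zero mode and integrating by parts gives
\begin{equation}\label{Q}
Q(U)\equiv(\bar U,\cH U)=\pi\int\left[f_0^2\left|\Big(\frac f{f_0}\Big)'\right|^2+g_0^2\left|\Big(\frac g{g_0}\Big)'\right|^2+\Omega f_0g_0\left|\frac f{f_0}-\frac g{g_0}\right|^2\right]r\,dr\ \ge0 .
\end{equation}
This holds first for compactly supported fields that vanish near the origin. These are dense in the Sobolev space $H^1$ in two dimensions, so it holds on $H^1$.

We first show that there is a constant $c_1$ such that
\begin{equation}\label{poinc}
\|U\|_*^2\le c_1Q(U)\qquad\text{for all }U\in H^1\text{ with }(a,U)=0 .
\end{equation}
We have $Q=\frac12\int(|\nabla\vec u|^2+|u_z|^2-2E|\vec u|^2)\,d^2r$, with $|u_z|=|f|\sin\theta$ and
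\[
|\partial_\chi\vec u|^2=|f-g\cos\theta|^2+|g-f\cos\theta|^2+|g|^2\sin^2\theta .
\]
For large $r$, therefore, $|\nabla\vec u|^2+|u_z|^2\ge(1-o(1))|f|^2+(2-o(1))|g|^2/r^2$, whereas $2E=(1+o(1))/r^2$. Hence, for some constants $c_2$ and $r_1$,
\begin{equation}\label{gard}
\|U\|_*^2\le c_2\left[Q(U)+\int_{r<r_1}|\vec u|^2d^2r\right].
\end{equation}
If Eq.~(\ref{poinc}) failed, there would be a sequence with $\|U_k\|_*=1$, $(a,U_k)=0$ and $Q(U_k)\to0$. A subsequence converges locally, weakly in $H^1$ and strongly in $L^2$. Its limit is nonzero by Eq.~(\ref{gard}), and it is a multiple of $U_0$ by Eq.~(\ref{Q}) and lower semicontinuity. This contradicts $(a,U_0)=1$.

The Laplace transform of Eq.~(\ref{adj}) is
\begin{equation}
A\hat W=a,\qquad A=\cH+s(\epsilon-i\sT),
\end{equation}
and $A$ is symmetric for our pairing. Let $\beta=\frac12\arctan\epsilon$ and restrict $s$ to the sector $|\arg s|\le\pi/2+\beta$. We have $(\bar U,AU)=Q(U)+s\zeta\|U\|^2$ with ${\rm Re}\,\zeta=\epsilon$ and $|{\rm Im}\,\zeta|\le1$. Thus $|\arg(s\zeta)|\le\pi-\beta$, which implies
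\begin{equation}\label{coer}
Q(U)+|s|\,\|U\|^2\lesssim|(\bar U,AU)| .
\end{equation}
By the Lax-Milgram lemma $A$ is invertible, with $\|A^{-1}\|\lesssim1/|s|$ on $L^2$. Equation~(\ref{adj}) therefore defines a bounded analytic semigroup \cite{Pazy}, and
\begin{equation}\label{inv}
W(t)=\frac1{2\pi i}\int e^{st}\,\hat W(s)\,ds .
\end{equation}
The contour consists of the arc $|s|=1/t$ in the sector and the two boundary rays beyond it. Estimating this integral and its time derivative gives Eq.~(\ref{slow}). Equations~(\ref{gard}) and (\ref{coer}) also give $\|\hat W\|_*\lesssim|s|^{-1}+|s|^{-1/2}$.

We now determine $\hat W$ for $|s|\le s_0$, where $s_0$ is a small constant times a sufficiently high fixed power of $\epsilon$. Put $L_s=\log(1/|s|)$ and $\kappa=\sqrt{\epsilon s}$. Introduce the screened translation mode
\begin{equation}
Z_s=k(r)\,U_0,\qquad k(r)=\kappa rK_1(\kappa r),
\end{equation}
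where $K_0$ and $K_1$ denote modified Bessel functions. They give $k'=-\kappa^2rK_0(\kappa r)$ and $k''-k'/r=\kappa^2k$. The second relation is the far-field equation of the ring model of Ref.~\cite{Nogawa}. Since $\cH(kU_0)=-(k''+k'/r)U_0-2k'U_0'$, we find
\begin{equation}\label{res}
B\equiv AZ_s=2\kappa^2K_0(\kappa r)\,(rU_0)'-is\,k\,\sT U_0 .
\end{equation}
Both $(rU_0)'=((r\theta')',\theta'\cos\theta)$ and $f_0$ decay exponentially. The only slowly decaying term in $B$ is $-is\,kg_0$, and $\|kg_0\|\lesssim L_s^{1/2}$. This term lies in the first component, whose $L^2$ norm is controlled by $\|\cdot\|_*$. Hence
\begin{equation}\label{dual}
|(U,B)|\lesssim|s|L_s\,\|U\|_*\qquad\text{for all }U\in H^1 .
\end{equation}

Applying the Lax-Milgram lemma on the subspace $(a,\cdot)=0$, let $y$ be the element of that subspace with $(U,Ay)=(U,B)$ for every $U$ in it. Take $U=\bar y$ and use Eqs.~(\ref{poinc}), (\ref{coer}) and (\ref{dual}). This gives $\|y\|_*^2+|s|\,\|y\|^2\lesssim|s|L_s\|y\|_*$, and so
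\begin{equation}\label{y}
\|y\|_*\lesssim|s|L_s,\qquad \|y\|\lesssim|s|^{1/2}L_s .
\end{equation}
By construction $A(Z_s-y)=\mu a$ for some number $\mu$. Pairing with $Z_s$ and using the symmetry of $A$,
\begin{equation}
\mu\,(a,Z_s)=(Z_s,B)-(B,y).
\end{equation}
Here $|(a,Z_s)-1|\lesssim|s|L_s$ and $|(B,y)|\lesssim|s|^2L_s^2$. Because $N=r^2|U_0|^2$, Eq.~(\ref{res}) gives
\begin{equation}
(Z_s,B)=\pi\kappa^2\int_0^\infty k\,K_0(\kappa r)\,N'\,dr-2\pi is\int_0^\infty k^2\,\theta'\sin\theta\,dr .
\end{equation}
The weights $N'$ and $\theta'\sin\theta$ decay exponentially and both integrate to one. We can therefore insert $k\simeq1$ and $K_0(\kappa r)\simeq-\log(\kappa r/2)-\gamma$, whose errors are $O(|\kappa r|^2(1+|\log\kappa r|)^2)$. With Eq.~(\ref{rc}) we obtain
\begin{equation}
|\mu-s\Gamma(s)|\lesssim|s|^2L_s^2,\qquad \Gamma(s)=\frac{\pi\epsilon}2\log\frac{4e^{-2\gamma}}{\epsilon s\,r_c^2}-iG .
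\end{equation}
For $s_0$ small enough, $|\Gamma(s)|\ge\epsilon L_s$ and $|\mu|\ge\frac12|s\Gamma(s)|$. Thus $\hat W=(Z_s-y)/\mu$. Direct integration gives $\|Z_s\|\lesssim L_s^{1/2}$ and $\|Z_s-U_0\|_*\lesssim|s|^{1/2}$. Together with Eq.~(\ref{y}), these bounds show that
\begin{equation}\label{What}
\left\|\hat W-\frac{Z_s}{s\Gamma(s)}\right\|+\left\|\hat W-\frac{U_0}{s\Gamma(s)}\right\|_*\lesssim|s|^{-1/2}.
\end{equation}

It remains to invert the transform. In Eq.~(\ref{inv}), the part $|s|>s_0$ of the contour contributes $\lesssim e^{-s_0t\sin\beta}$, and the remainder in Eq.~(\ref{What}) contributes $\lesssim t^{-1/2}$. After multiplication by $\Gamma_t$, both are $O(1/\Lambda_t)$ for $t\ge(2/\epsilon)^n$ with $n$ large. The explicit term $Z_s/s\Gamma(s)$ is analytic in the disc $|s|\le s_0$ cut along the negative axis. Up to further exponentially small errors, we may therefore move its rays to $\arg s=\pm3\pi/4$. In the variable $z=st$ the contour is now independent of $\epsilon$ and $t$, apart from its truncation at $|z|=s_0t$. On it,
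\begin{equation}\label{exp}
\frac{\Gamma_t}{\Gamma(s)}=1+q+q^2\frac{\Gamma_t}{\Gamma(s)},\qquad q=\frac{\pi\epsilon\,(\log z+\gamma)}{2\Gamma_t}.
\end{equation}
Since $|\Gamma_t|\ge\epsilon\Lambda_t$ and $|\Gamma(s)|\ge\epsilon$, we have $q=O((1+|\log z|)/\Lambda_t)$ and $\Gamma_t/\Gamma(s)=O(1+|\log z|)$. The truncation can be removed in the first two terms at an exponentially small cost. We then use the Hankel integrals
\begin{equation}
\frac1{2\pi i}\int e^zZ_{z/t}\,\frac{dz}z=\Phi_tU_0,\qquad \int e^z(\log z+\gamma)\,\frac{dz}z=0 .
\end{equation}
The first one expresses the fact that $\kappa rK_1(\kappa r)/s$ is the Laplace transform of $e^{-\epsilon r^2/4t}$.

The first term of Eq.~(\ref{exp}) thus gives $\Phi_tU_0$. In the second term, the vanishing integral allows us to replace $Z_{z/t}$ by $Z_{z/t}-Z_{1/t}$. This difference has norm $O(1+|\log z|)$, by $|U_0|=O(1/r)$ and scaling, so the second term is $O(1/\Lambda_t)$. The third term is $O(\Lambda_t^{-3/2})$, because $\|Z_{z/t}\|=O(\Lambda_t^{1/2})$ for $|z|\ge1$. This proves the first estimate in Eq.~(\ref{main}).

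For the second estimate, apply the same contour to $\hat W(s)/s$ and use the bound in $\|\cdot\|_*$ from Eq.~(\ref{What}). The remainder contributes $\lesssim t^{1/2}$. Since $\Gamma_t/\Gamma(s)=1+O((1+|\log z|)^2/\Lambda_t)$ and $(2\pi i)^{-1}\int e^zz^{-2}dz=1$, the explicit term is $(t/\Gamma_t)\,U_0\,[1+O(1/\Lambda_t)]$. This completes the proof.

\end{document}
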